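\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\Ga}{\Gamma}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\cB}{\overline{B}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Local $C^0$-semi-rigidity beyond meandering hyperbolicity}
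\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim proved that meandering-hyperbolic actions are locally $C^0$-semi-rigid. We show that an expanding action on a closed manifold remains semi-rigid when the meandering condition fails on a set containing no nondegenerate continuum, for instance on a countable dense set. This is sharp: we construct an expanding action on the $2$-sphere that fails the condition on just one circle and is not semi-rigid. On arbitrary compact metric spaces we prove shadowing and semi-rigidity for meandering-hyperbolic actions, and for expanding bi-Lipschitz actions under a weaker condition that lets rays separate exponentially. New examples include the action of the non-discrete group $\PSL_2(\Z[i,1/2])$ on the Riemann sphere.
\end{abstract}

\section{Introduction}

A basic question about a group action is how much of its dynamics survives a small perturbation. If the perturbation is only $C^0$-small, orbits can be blown up, so one cannot expect a conjugacy. An action $\iota:\Ga\to\Homeo(M)$ is called \emph{locally $C^0$-semi-rigid} if every nearby action $\rho$ is \emph{semi-conjugate} to it. This means that some continuous surjection $\phi:M\to M$ satisfies $\phi\circ\rho(g)=\iota(g)\circ\phi$ for all $g\in\Ga$.

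Sullivan \cite{Sul} approached stability through expanding actions. Given a point $x$, one repeatedly applies a generator that expands near the current image of $x$. This traces a \emph{ray for $x$} in the Cayley graph. Sullivan obtained $C^1$-structural stability when the rays for each point fellow-travel. Kapovich, Kim, and Lee \cite{KKL} asked only that any two rays be joined by a finite chain of rays in which consecutive members come boundedly close infinitely often. They called this \emph{meandering hyperbolicity}, verified it for cocompact lattices acting on flag manifolds, and showed that it implies stability under Lipschitz perturbations.

Local $C^0$-semi-rigidity was proved by Mann--Manning--Weisman \cite{MMW} for boundary actions of hyperbolic groups, and by Connell--Islam--Nguyen--Spatzier \cite{CINS} for cocompact lattices. Doucha \cite{Dou} strengthened the first result to the shadowing property. Kim \cite{Kim} then proved that every meandering-hyperbolic action on a compact metric space is locally $C^0$-semi-rigid. Nguyen and Weisman \cite{NW} gave a closely related criterion in terms of finite automata and applied it to Euclidean buildings. Both criteria require rays to come boundedly close, and both require it at every point. We address two questions.
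\begin{enumerate}
\item On how large a set may the meandering condition fail?
\item How fast may the rays for a point separate?
\end{enumerate}

Fix an expanding datum, with generating set $S$ and expansion constant $\la>1$, together with the constants in the meandering condition. We call $x$ a \emph{meandering point} if one can choose a ray for $x$ from each group element so that any two chosen rays are joined by a chain as above. The remaining points form the \emph{exceptional set} (Definition~\ref{def:exc}). For a meandering-hyperbolic action it can be taken to be empty. We measure perturbations by
\[
\ep(\rho)=\max_{s\in S}\,\sup_{y\in M}d(\rho(s)y,\iota(s)y).
\]

\begin{theorem}\label{thm:main}
Let $M$ be a closed topological manifold of positive dimension with a compatible metric. Let $\Ga<\Homeo(M)$ be finitely generated and expanding, with inclusion $\iota$. Suppose that, for some choice of data, the exceptional set contains no nondegenerate continuum. Then every action $\rho$ sufficiently $C^0$-close to $\iota$ is semi-conjugate to $\iota$. The semi-conjugacy $\phi$ has cellular fibers and satisfies
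\begin{equation}\label{eq:bound}
\sup_{y\in M}d(\phi(y),y)\le\frac{\ep(\rho)}{\la-1}.
\end{equation}
\end{theorem}

The exceptional set need not be closed. Any totally disconnected set is allowed, even a dense one. On the circle the hypothesis says only that meandering points are dense, so for a minimal action a single meandering point suffices. In higher dimensions the hypothesis cannot be weakened to allow even one smooth curve.

\begin{theorem}\label{thm:sharp}
There is a finitely generated expanding group of real-analytic diffeomorphisms of $S^2$ whose exceptional set is the equator and whose action is not locally $C^0$-semi-rigid.
\end{theorem}

For the second question, suppose that $\Ga$ acts by bi-Lipschitz maps. Give each vertex $g$ of the Cayley graph the weight $w_x(g)$ equal to the local Lipschitz constant of $g$ at $g^{-1}x$. We say that the action \emph{tapers} at $x$ if any two vertices of sufficiently small weight are joined by a path of small total weight. Every meandering point has this property. Weights decay exponentially along rays, so tapering allows rays to separate at a smaller exponential rate. It requires no uniformity in $x$.

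\begin{theorem}\label{thm:shadow}
Let $M$ be a compact metric space, and let $\Ga<\Homeo(M)$ be finitely generated and expanding. Suppose that the action
\begin{itemize}
\item[\textup{(a)}] is meandering hyperbolic, or
\item[\textup{(b)}] is bi-Lipschitz and tapers at every point.
\end{itemize}
Then it has the shadowing property and is locally $C^0$-semi-rigid, with semi-conjugacies satisfying \eqref{eq:bound}.
\end{theorem}

Case (a) is Kim's theorem with a stronger conclusion. Case (b) covers an action on the circle that has no meandering point for any compatible metric (Example~\ref{ex:unit}). Theorem~\ref{thm:main} has the following application to non-discrete groups.

\begin{corollary}\label{cor:mob}
Let $\Ga$ be a finitely generated group of M\"obius transformations of $S^n$, $n\ge1$, that contains and commensurates a lattice $\Lambda$. Suppose that for each parabolic point $p$ of $\Lambda$ there are M\"obius coordinates $S^n=\R^n\cup\{\infty\}$, with $p=\infty$, in which $\Ga$ contains $v\mapsto qv$ for some integer $q\ge2$. Then the action of $\Ga$ on $S^n$ is locally $C^0$-semi-rigid.
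\end{corollary}

An example is the minimal action of $\PSL_2(\Z[i,1/2])$ on $S^2$. It is not meandering hyperbolic for any compatible metric, and in the round metric it does not taper at $\infty$ (Example~\ref{ex:picard}). These examples also show that our hypotheses are sufficient but not necessary. We do not characterize semi-rigidity, and we do not know whether one meandering point suffices for minimal actions in dimension at least two.

As in \cite{MMW,Kim,NW}, the fibers of $\phi$ are intersections of nested perturbed domains. Under our hypothesis this construction gives a semi-conjugacy only on a compact invariant set $Y\subset M$. The new step is to prove $Y=M$, which we do using duality and the Vietoris--Begle theorem. The idea of allowing exceptional fibers in that theorem goes back to Sklyarenko \cite{Skl}. The passage from shadowing to semi-rigidity follows Walters \cite{Wal} and Chung--Lee \cite{CL}. Our weighted paths are modeled on Floyd's metric \cite{Flo}, and a competition between expansion and distortion appears in the work of Osipov--Tikhomirov \cite{OT} on shadowing.

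Section~2 contains the definitions. Section~3 studies pseudo-orbits along rays and proves shadowing. Section~4 constructs the partial semi-conjugacy, and Section~5 completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:shadow}. Section~6 proves Corollary~\ref{cor:mob} and Theorem~\ref{thm:sharp} and gives the examples.

\section{Preliminaries}

From now on $(M,d)$ is a compact metric space and $\Ga<\Homeo(M)$ is finitely generated, with identity element $1$. Open and closed balls are written $B(x,t)$ and $\cB(x,t)$. The left-invariant word metric of a generating set $S$ is $d_S$.

\subsection{Expanding actions}

We use the definitions of \cite{KKL} in the form given in \cite{Kim}, except that our rays may start anywhere.

\begin{definition}[Expanding datum]
An \emph{expanding datum} $\D$ consists of finitely many open sets $U_i\subset M$, possibly empty, a symmetric generating set $S=\{s_i\}$ with the same indices, and constants $\la>1$ and $\de>0$. We require that every open $\de$-ball lie in some $U_i$ and that
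\[
B(s_i^{-1}x,\la t)\subset s_i^{-1}[B(x,t)]\quad\text{whenever }B(x,t)\subset U_i\text{ and }0<t\le\de .
\]
The action is \emph{expanding} if it has an expanding datum.
\end{definition}

Let $0<\eta\le\de$ and $B(x,\eta)\subset U_i$. Letting $t$ decrease to $\la^{-1}d(s_i^{-1}x,s_i^{-1}y)$ in the definition gives
\begin{equation}\label{eq:exp}
d(s_i^{-1}x,s_i^{-1}y)<\la\eta\quad\Longrightarrow\quad d(x,y)\le\la^{-1}d(s_i^{-1}x,s_i^{-1}y).
\end{equation}

\begin{definition}[Ray]
A \emph{$(\D,\eta)$-ray for $x$ from $g$} is a sequence $r=(r_k)_{k\ge0}$ in $\Ga$ with $r_0=g$ such that, for each $k$, some index $i$ satisfies
\[
r_{k+1}=r_ks_i\quad\text{and}\quad B(r_k^{-1}x,\eta)\subset U_i .
\]
\end{definition}

Every point has rays from every group element. If $r$ is a ray for $x$, then $hr$ is a ray for $hx$.

\subsection{Meandering points}

For two $(\D,\eta)$-rays $r,r'$ for $x$, write $r\approx_Lr'$ if there are infinite sets $P,Q\subset\N$ such that $r(P)$ and $r'(Q)$ are at Hausdorff distance at most $L$ in $(\Ga,d_S)$. In that case infinitely many terms of each ray lie within $L$ of the other ray. The equivalence relation generated by $\approx_L$ is called \emph{$L$-equivalence}.

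\begin{definition}[Exceptional set]\label{def:exc}
Fix $(\D,\eta,L)$. A point $x$ is a \emph{meandering point} if some $L$-equivalence class of $(\D,\eta)$-rays for $x$ contains a ray from every element of $\Ga$. The set $E$ of all other points is the \emph{exceptional set}. It is $\Ga$-invariant.
\end{definition}

The action is \emph{meandering hyperbolic} if there are a datum $\D$, a refinement $\D'$, and a constant $L$ with the following property. For every $x$ and every $0<\eta\le\de$, any two $(\D,\eta)$-rays for $x$ starting in $S$ are $L$-equivalent as $(\D',\eta)$-rays. All we need about a refinement is that it is an expanding datum with $S\subset S'$ and $\de\le\de'$, and that $(\D,\eta)$-rays are $(\D',\eta)$-rays.

\begin{lemma}\label{lem:mh}
For a meandering-hyperbolic action, any two $(\D,\eta)$-rays for $x$ are $L$-equivalent as $(\D',\eta)$-rays, wherever they start. In particular, the exceptional set of $(\D',\eta,L)$ is empty.
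\end{lemma}

\begin{proof}
Translating by $g^{-1}$ shows that all rays for $x$ starting in $gS$ are equivalent. A ray from $g$ is equivalent to the ray obtained by deleting its first term, which starts in $gS$. Hence rays from $g$ and from $gs$ are equivalent for $s\in S$. The claim follows because $S$ generates.
\end{proof}

\subsection{Tapering}

Suppose that $\Ga$ acts by bi-Lipschitz maps, and let $K\ge1$ be a common Lipschitz constant for the elements of $S$. Set
\[
w_x(g)=\lim_{t\to0}\operatorname{Lip}\bigl(g|_{B(g^{-1}x,t)}\bigr),\qquad
\ell_x(g,h)=\inf\sum_{j=0}^m w_x(h_j),
\]
where the infimum is over paths $g=h_0,\dots,h_m=h$ in the Cayley graph. The function $\ell_x$ is symmetric and satisfies the triangle inequality. We have $w_x(gh)\le w_x(g)\,w_{g^{-1}x}(h)$, so adjacent weights differ by a factor of at most $K$.

If $B(x,\eta)\subset U_i$, then $B(y,\eta/2)\subset U_i$ for $y$ near $x$, and \eqref{eq:exp} gives $w_x(s_i)\le\la^{-1}$. Thus every ray for $x$ satisfies
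\begin{equation}\label{eq:decay}
w_x(r_k)\le\la^{j-k}w_x(r_j)\qquad(j\le k).
\end{equation}

\begin{definition}[Tapering]
The action \emph{tapers at $x$} if for every $t>0$ there is $t'>0$ such that $\ell_x(g,h)<t$ whenever $w_x(g),w_x(h)<t'$.
\end{definition}

This does not depend on the generating set. Call two rays $r,r'$ for $x$ \emph{linked} if $\inf_{j,k}\ell_x(r_j,r'_k)=0$.

\begin{lemma}\label{lem:linked}
If any two elements of $\Ga$ are the starting points of linked rays for $x$, then the action tapers at $x$. This is the case at every meandering point.
\end{lemma}

\begin{proof}
Put $A=\la/(\la-1)$. By \eqref{eq:decay}, linked rays satisfy $\ell_x(r_0,r_0')\le A(w_x(r_0)+w_x(r_0'))$. This proves the first claim.

If $\ell_x(r_j,r_k')<t$, then $w_x(r_j),w_x(r'_k)<t$, so $\ell_x(r_m,r_m')<(1+2A)t$ for $m\ge j,k$. Hence $r$ and $r'$ are linked if and only if $\ell_x(r_m,r'_m)\to0$, which is an equivalence relation. If $r\approx_Lr'$, then for infinitely many $k$ there is $j$ with $\ell_x(r_j,r'_k)\le(L+1)K^Lw_x(r'_k)$. So $L$-equivalent rays are linked.
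\end{proof}

\section{Pseudo-orbits of Expanding Actions}

An \emph{$\ep$-pseudo-orbit} is a family $(x_g)_{g\in\Ga}$ in $M$ with $d(s^{-1}x_g,x_{gs})\le\ep$ for all $g\in\Ga$ and $s\in S$. It is \emph{$t$-shadowed} by $x$ if $d(g^{-1}x,x_g)\le t$ for all $g$. The action has the \emph{shadowing property} if for every $t>0$ there is $\ep>0$ such that every $\ep$-pseudo-orbit is $t$-shadowed. By uniform continuity, this property does not depend on the generating set.

Fix $\D$ and $0<\eta\le\de$. In this section and the next we write
\[
\ka=\frac{\ep}{\la-1}\qquad\text{and assume that}\qquad\ka\le\frac\eta2 .
\]
Note that $\ka+\ep=\la\ka$.

\subsection{Following a point along a ray}

Let $r$ be a $(\D,\eta)$-ray for $x$ and let $(x_g)$ be an $\ep$-pseudo-orbit. Put $\xi_k=d(r_k^{-1}x,x_{r_k})$. We say that $(x_g)$ \emph{follows $x$ along $r$} if $\xi_k\le\ka$ for all $k$.

\begin{lemma}\label{lem:follow}
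With this notation, the following hold.
\begin{itemize}
\item[\textup{(i)}] If $\xi_{k+1}\le\eta$, then $\xi_k-\ka\le\la^{-1}(\xi_{k+1}-\ka)$.
\item[\textup{(ii)}] If $\xi_k\le\eta$ for infinitely many $k$, then $(x_g)$ follows $x$ along $r$.
\item[\textup{(iii)}] If $d(r_k^{-1}x,r_k^{-1}y)\le\eta$, then $d(r_0^{-1}x,r_0^{-1}y)\le\la^{-k}\eta$. If the hypothesis holds for all $k$, then $x=y$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $r_{k+1}=r_ks_i$. If $\xi_{k+1}\le\eta$, then
\[
d(s_i^{-1}r_k^{-1}x,\,s_i^{-1}x_{r_k})\le\xi_{k+1}+\ep<\la\eta .
\]
By \eqref{eq:exp}, $\xi_k\le(\xi_{k+1}+\ep)/\la$, which is (i). In particular $\xi_k\le\eta$, so the estimate can be iterated. Thus $\xi_m\le\eta$ implies $\xi_k\le\ka+\la^{k-m}\eta$ for $k\le m$. This gives (ii). Applied to $x_g=g^{-1}y$ with $\ep=0$, it gives (iii).
\end{proof}

\begin{lemma}\label{lem:transfer}
There is $\ep_0=\ep_0(\D,\eta,L)>0$ with the following property. If $\ep\le\ep_0$ and an $\ep$-pseudo-orbit follows $x$ along $r$, then it follows $x$ along every ray $L$-equivalent to $r$.
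\end{lemma}

\begin{proof}
For $s\in S$ we have $d((gs)^{-1}x,x_{gs})\le d(s^{-1}g^{-1}x,s^{-1}x_g)+\ep$. Apply this at most $L$ times and use uniform continuity of the generators. For small $\ep$, independently of $x$ and the pseudo-orbit, we get
\[
d(g^{-1}x,x_g)\le\ka\ \text{ and }\ d_S(g,h)\le L\quad\Longrightarrow\quad d(h^{-1}x,x_h)\le\eta .
\]
So if $r\approx_Lr'$, then Lemma~\ref{lem:follow}(ii) applies to $r'$. Now induct along a chain.
\end{proof}

A pseudo-orbit also selects rays of its own. For each $g$ choose an index $i(g)$ with $B(x_g,\de)\subset U_{i(g)}$, and put $Tg=gs_{i(g)}$.

\begin{lemma}\label{lem:select}
Let $\eta=\de/2$. There are points $p_g\in M$ with $p_{Tg}=p_g$ such that, for each $g$, the sequence $(T^kg)_{k\ge0}$ is a $(\D,\eta)$-ray for $p_g$ along which the pseudo-orbit follows $p_g$.
\end{lemma}

\begin{proof}
Let $C_g=g[\cB(x_g,\ka)]$ and $s=s_{i(g)}$. If $d(s^{-1}y,x_{gs})\le\ka$, then $d(s^{-1}y,s^{-1}x_g)\le\la\ka$, so $d(y,x_g)\le\ka$ by \eqref{eq:exp}. Hence $C_{Tg}\subset C_g$, and there is a point $p_g\in\bigcap_kC_{T^kg}$. For $h=T^kg$ we have
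\[
B(h^{-1}p_g,\eta)\subset B(x_h,\de)\subset U_{i(h)} .
\]
So $(T^kg)$ is a ray for $p_g$, and the pseudo-orbit follows $p_g$ along it. Since $2\ka\le\eta$, Lemma~\ref{lem:follow}(iii) shows that $p_g$ is the only point of the intersection. Therefore $p_{Tg}=p_g$.
\end{proof}

\subsection{Shadowing}

\begin{proposition}\label{prop:shadow}
Under either hypothesis of Theorem~\ref{thm:shadow}, the action has the shadowing property.
\end{proposition}

\begin{proof}
Let $\eta=\de/2$.

(a) Take an $\ep$-pseudo-orbit for the generating set $S'\supset S$ of the refinement, with $\ep$ small. Lemma~\ref{lem:select} gives a point $p$ and a $(\D,\eta)$-ray $r$ for $p$ with $d(r_k^{-1}p,x_{r_k})\le\eta$ for all $k$. By Lemma~\ref{lem:mh}, the $L$-equivalence class of $r$ among $(\D',\eta)$-rays contains a ray from every $g$. Lemmas~\ref{lem:follow}(ii) and~\ref{lem:transfer}, applied to $\D'$, give $d(g^{-1}p,x_g)\le\ep/(\la'-1)$ for all $g$.

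(b) We show that the map $g\mapsto p_g$ of Lemma~\ref{lem:select} is constant when $\ep$ is small. Its value then $\ka$-shadows the pseudo-orbit. Suppose otherwise. There are $\ep_n$-pseudo-orbits $(x^n_g)$ with $\ep_n\to0$, and associated $i_n$, $T_n$, $p_g^n$, such that
\[
\Delta_n=\sup_{g\in\Ga,\ s\in S}d(g^{-1}p^n_g,\,g^{-1}p^n_{gs})>0 .
\]
The point $g^{-1}p_g^n$ is within $\ka_n$ of $x_g^n$. The point $g^{-1}p^n_{gs}$ is within $K\ka_n$ of $sx^n_{gs}$, which is within $\ep_n$ of $x_g^n$. Hence $\Delta_n\to0$.

For any $h\in\Ga$, replacing $x_g^n$, $i_n(g)$, $p^n_g$ by $x^n_{hg}$, $i_n(hg)$, $h^{-1}p^n_{hg}$ preserves these properties and the value of $\Delta_n$. So we may assume that
\[
d(p_1^n,p_s^n)\ge\Delta_n/2
\]
for some $s\in S$. Pass to a subsequence along which $s$ is fixed, $p_1^n$ converges to a point $x$, and each $i_n(g)$ is eventually equal to an index $i(g)$.

Since $\Delta_n\to0$, induction on word length gives $p_g^n\to x$ for every $g$. Thus $x^n_g\to g^{-1}x$, and $B(g^{-1}x,\de)\subset U_{i(g)}$. With $Tg=gs_{i(g)}$, the sequences $(T^k1)$ and $(T^ks)$ are therefore rays for $x$. By \eqref{eq:decay} and tapering at $x$, there are $k$ and a path $h_0=T^k1,\dots,h_m=T^ks$ with $\sum_jw_x(h_j)<1/2$.

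For large $n$ we have $h_0=T_n^k1$ and $h_m=T_n^ks$, so $p^n_{h_0}=p_1^n$ and $p^n_{h_m}=p_s^n$. The points $h_j^{-1}p^n_{h_j}$ and $h_j^{-1}p^n_{h_{j+1}}$ are at most $\Delta_n$ apart, and both tend to $h_j^{-1}x$. Hence, for large $n$,
\[
d(p_1^n,p_s^n)\le\sum_{j<m}d(p^n_{h_j},p^n_{h_{j+1}})\le\sum_{j<m}\bigl(w_x(h_j)+o(1)\bigr)\Delta_n<\Delta_n/2 .
\]
This is a contradiction.
\end{proof}

\section{Perturbed Actions}

Fix $(\D,\eta,L)$ and an action $\rho$ with $\ep=\ep(\rho)\le\ep_0$. For each $y\in M$, the family $(\rho(g)^{-1}y)_{g\in\Ga}$ is an $\ep$-pseudo-orbit. We call it the \emph{$\rho$-orbit of $y$}.

\subsection{Nested domains}

Let $r$ be a ray for $x$. Let $\Phi_r(x)$ be the set of points whose $\rho$-orbit follows $x$ along $r$, and put
\[
D_k(t)=\rho(r_k)[\cB(r_k^{-1}x,t)] .
\]
A nonempty compact subset of an $n$-manifold is \emph{cellular} if it has arbitrarily small open neighborhoods homeomorphic to $\R^n$.

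\begin{lemma}\label{lem:cell}
For $\ka\le t\le\eta$, the sets $D_k(t)$ decrease with $k$ and their intersection is $\Phi_r(x)$. In particular, $\Phi_r(x)$ is nonempty and compact. If $M$ is a closed manifold and $\ep$ is small enough, then $\Phi_r(x)$ is cellular for all $x$ and $r$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:follow}(i) and (ii). For the last, cover $M$ by open cells of diameter less than $\eta$, and take $\ep$ so small that every closed $\ka$-ball lies in one of them. If the cell $V_k$ contains $\cB(r_k^{-1}x,\ka)$, then
\[
\Phi_r(x)\subset\rho(r_k)[V_k]\subset D_k(\eta).
\]
By compactness, every neighborhood of $\Phi_r(x)$ contains some $D_k(\eta)$.
\end{proof}

\subsection{A partial semi-conjugacy}

Let $Y$ be the set of points $y$ whose $\rho$-orbit is $\ka$-shadowed. The shadowing point is unique by Lemma~\ref{lem:follow}(iii), since $2\ka\le\eta$. Denote it by $\phi(y)$.

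\begin{proposition}\label{prop:partial}
The map $\phi:Y\to M$ has the following properties.
\begin{itemize}
\item[\textup{(i)}] $Y$ is compact and $\rho$-invariant, $\phi$ is continuous and equivariant, and $d(\phi(y),y)\le\ka$.
\item[\textup{(ii)}] If the $\rho$-orbit of $y$ is $\eta$-shadowed, then $y\in Y$.
\item[\textup{(iii)}] For every $x$ and every ray $r$ for $x$, we have $\phi^{-1}(x)=Y\cap\Phi_r(x)$.
\item[\textup{(iv)}] If $x$ is a meandering point, then $\phi^{-1}(x)=\Phi_r(x)$ for some ray $r$ for $x$.
\end{itemize}
\end{proposition}

\begin{proof}
The graph of $\phi$ is
\[
\{(y,x): d(g^{-1}x,\rho(g)^{-1}y)\le\ka\text{ for all }g\in\Ga\}.
\]
It is compact and invariant under $\rho\times\iota$, which gives (i). For (ii), apply Lemma~\ref{lem:follow}(ii) to a ray for the shadowing point from each $g$.

In (iii), the inclusion $\subset$ is immediate. If $y\in Y\cap\Phi_r(x)$, then $d(r_k^{-1}x,r_k^{-1}\phi(y))\le2\ka\le\eta$ for all $k$, so $\phi(y)=x$.

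For (iv), take $r$ in the class given by Definition~\ref{def:exc}, and let $y\in\Phi_r(x)$. By Lemma~\ref{lem:transfer}, the $\rho$-orbit of $y$ follows $x$ along a ray from every $g$. So it is $\ka$-shadowed by $x$.
\end{proof}

\section{Local $C^0$-semi-rigidity}

It remains to prove that $Y=M$. On a manifold this rests on the following topological statement.

\begin{proposition}\label{prop:top}
Let $M$ be a closed $n$-manifold, $n\ge1$, with a compatible metric. For every $\sigma>0$ there is $\ka_0>0$ with the following property. Let $Y\subset M$ be compact, and let $\phi:Y\to M$ be a continuous map moving points by at most $\ka_0$. Suppose that $\phi^{-1}(x)$ is cellular for all $x$ outside a set $E$ that contains no nondegenerate continuum. Then every component of $M\setminus Y$ has diameter at most $2\sigma$.
\end{proposition}

We use singular homology and Alexander--Spanier cohomology, with coefficients in $\Z/2$. The latter is homotopy invariant and agrees with singular cohomology on manifolds. We need three classical facts.
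\begin{itemize}
\item \emph{Duality} \cite[Section 6.2]{Sp}. For compact $A\subset M$, there is an isomorphism $H_{n-1}(M\setminus A)\cong\varinjlim H^1(M,O)$, where $O$ runs over open neighborhoods of $A$. It is natural under inclusions of compact sets.
\item \emph{Tautness} \cite{Sp78}. The cohomology of an arbitrary subset of a metrizable space is the direct limit of the cohomology of its open neighborhoods. In particular, a cellular set has the cohomology of a point.
\item \emph{The Vietoris--Begle theorem} \cite[Section 6.9]{Sp}. A closed continuous surjection of paracompact Hausdorff spaces induces an isomorphism in cohomology if every fiber has the cohomology of a point.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:top}]
A closed manifold is a compact absolute neighborhood retract. So there is $\ka_0$ such that any two $\ka_0$-close maps into $M$ are joined by a homotopy whose tracks have diameter less than $\sigma$.

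Suppose that some component of $M\setminus Y$ has diameter greater than $2\sigma$. Then there is a path $\gamma$ in $M\setminus Y$ whose endpoints $a,b$ satisfy $d(a,b)>2\sigma$.

\medskip\noindent\textbf{Step 1. The class dual to $\gamma$.}
Let $A$ be a compact set containing $a$ and $b$. Evaluation on the relative cycle $\gamma$ is a linear functional on $\varinjlim H^1(M,O)$. By duality it defines a class
\[
\omega_A\in\operatorname{Hom}(H_{n-1}(M\setminus A),\Z/2)=H^{n-1}(M\setminus A).
\]
By naturality, $\omega_A$ is the restriction of $\omega=\omega_{\{a,b\}}$.

If $A$ is the image of $\gamma$, then $\gamma$ is a chain in every $O$, so $\omega_A=0$. Since $Y$ misses this image, $\omega|_Y=0$.

On the other hand, suppose that $a$ and $b$ lie in different components of $A$. Since $A$ is compact, it has a neighborhood $O=O_a\sqcup O_b$ with $O_a\ni a$ and $O_b\ni b$ open. The coboundary of the indicator function of $O_b$ is a class in $H^1(M,O)$ that takes the value $1$ on $\gamma$. So in this case $\omega_A\ne0$.

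\medskip\noindent\textbf{Step 2. Vanishing away from $E$.}
Put
\[
Z=\cB(a,\sigma)\sqcup\cB(b,\sigma),\qquad G=M\setminus(E\cup Z),\qquad Y'=\phi^{-1}(G).
\]
The map $\phi:Y'\to G$ is the restriction of a closed map to a full preimage, so it is closed. It is surjective and has cellular fibers. Hence it induces an isomorphism in cohomology.

The inclusion $Y'\to M$ is homotopic to $\phi|_{Y'}$ through tracks of diameter less than $\sigma$. These tracks end outside $Z$, so they miss $a$ and $b$. Therefore
\[
\phi^*(\omega|_G)=\omega|_{Y'}=0,
\]
and $\omega|_G=0$. By tautness, $\omega|_W=0$ for some open set $W$ with $G\subset W\subset M\setminus Z$. If $G$ is empty, take $W$ empty.

\medskip\noindent\textbf{Step 3. A continuum in $E$.}
The compact set $A=M\setminus W$ satisfies $Z\subset A\subset Z\cup E$ and $\omega_A=0$. By Step~1, some component $C$ of $A$ contains both $a$ and $b$. Since $C$ is connected, $C\setminus Z$ is nonempty. By the boundary bumping theorem, every nonempty open subset of a nondegenerate continuum contains a nondegenerate continuum. Thus $C\setminus Z\subset E$ contains one, contrary to the hypothesis.
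\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(\D,\eta,L)$ be the given data. Choose $0<\sigma\le\eta/4$ such that every component of $M$ has diameter greater than $2\sigma$. Take $\ep(\rho)$ so small that Section~4 applies, the sets $\Phi_r(x)$ are cellular, and $\ka\le\ka_0$. By Proposition~\ref{prop:partial}(iv), the fibers of $\phi:Y\to M$ over meandering points are cellular. By Proposition~\ref{prop:top}, all components of $M\setminus Y$ have diameter at most $2\sigma$.

Suppose that $O$ is such a component, and let $y\in O$. The set $O$ is too small to be a component of $M$, so it has a boundary point $y'$. This point lies in $Y$. Since $Y$ is invariant, each $\rho(g)^{-1}[O]$ is also a component of $M\setminus Y$. Hence, for every $g\in\Ga$,
\[
d\bigl(\rho(g)^{-1}y,\,g^{-1}\phi(y')\bigr)\le d\bigl(\rho(g)^{-1}y,\,\rho(g)^{-1}y'\bigr)+\ka\le2\sigma+\ka\le\eta .
\]
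Proposition~\ref{prop:partial}(ii) gives $y\in Y$, a contradiction. So $Y=M$.

By Proposition~\ref{prop:partial}(iii), every fiber of $\phi$ is now of the form $\Phi_r(x)$, hence nonempty and cellular. Thus $\phi$ is a semi-conjugacy, and \eqref{eq:bound} is part of Proposition~\ref{prop:partial}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shadow}]
Shadowing is Proposition~\ref{prop:shadow}. It implies that every $\rho$-orbit is $\eta$-shadowed when $\ep(\rho)$ is small, so $Y=M$ by Proposition~\ref{prop:partial}(ii). The map $\phi$ is surjective by Proposition~\ref{prop:partial}(iii) and Lemma~\ref{lem:cell}. Its other properties are in Proposition~\ref{prop:partial}(i).
\end{proof}

\section{Applications and Sharpness}

In this section $\Ga$ acts by diffeomorphisms of a sphere. Weights always refer to the round metric, so $w_x(g)$ is the norm of the derivative of $g$ at $g^{-1}x$.

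\subsection{Rays for smooth actions}

Consider a family of sequences $(g_k)_{k\ge0}$ in $\Ga$, each attached to a point $x$. Put
\[
y_k=g_k^{-1}x,\qquad f_k=g_{k+1}^{-1}g_k,
\]
so that $y_{k+1}=f_ky_k$. We call the family \emph{uniform} if the $f_k$ lie in a fixed finite set and there are fixed constants $c>0$ and $\theta>1$ such that, for $j<k$, the map $f_{k-1}\cdots f_j$ expands every tangent vector at $y_j$ by at least $c\theta^{k-j}$.

\begin{lemma}\label{lem:smooth}
Suppose that the points of a uniform family are dense. Then there are an expanding datum $\D$ and $N\ge1$ such that $(g_{Nk})_{k\ge0}$ is a $(\D,\de)$-ray for $x$, for every member of the family.
\end{lemma}

\begin{proof}
Choose $N$ with $c\theta^N\ge4$. Let $S$ be a finite symmetric generating set containing all the elements $g_j^{-1}g_{j+N}$. Put
\[
K_s=\{x:w_x(s)\le1/4\},\qquad U_s=\{x:w_x(s)<1/3\}.
\]
Then $y_j\in K_s$ for $s=g_j^{-1}g_{j+N}$. The compact sets $K_s$ cover a dense set, so they cover $M$. Choose $\de$ so that $B(x,\de)\subset U_s$ for $x\in K_s$, and so that $\|Ds\|\le1/2$ on the $2\de$-neighborhood of $s^{-1}[U_s]$. Then $s[B(s^{-1}x,2t)]\subset B(x,t)$ for $x\in U_s$ and $t\le\de$. This is the required datum, with $\la=2$.
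\end{proof}

Each $g_k$ is at uniformly bounded word distance from $g_{N\lfloor k/N\rfloor}$. So we may check linkedness on the original sequences, and likewise the relation $\approx_L$, up to a uniform change of $L$.

The next lemma lets us rule out meandering for all metrics at once.

\begin{lemma}\label{lem:anymetric}
Suppose that $\Ga$ acts by M\"obius transformations, and let $\D$ be an expanding datum for any compatible metric $d$. For $0<\eta\le\de$ there are $C>0$ and $\theta>1$ such that every $(\D,\eta)$-ray $r$ for every point $x$ satisfies $w_x(r_k)\le C\theta^{-k}w_x(r_0)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:follow}(iii), $f=r_j^{-1}r_{j+N}$ maps the $d$-ball of radius $\eta$ about $p=r_{j+N}^{-1}x$ into a $d$-ball of radius $\la^{-N}\eta$. So $f$ maps a round ball of fixed radius about $p$ to a set whose round diameter tends to $0$ uniformly as $N\to\infty$. Up to round isometries on both sides, $f$ is a dilation $v\mapsto tv$ with $t\le1$. For large $N$, it follows that $t$ is small and that $p$ is a definite distance from $\infty$. Thus $\|Df(p)\|\le1/2$ for a suitable fixed $N$. Now apply the chain rule.
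\end{proof}

\subsection{Groups commensurating a lattice}

\begin{proof}[Proof of Corollary~\ref{cor:mob}]
Let $\mathbb H$ be the hyperbolic ball bounded by $S^n$, with center $o$ and metric $d_{\mathbb H}$. Choose a $\Lambda$-invariant family of open horoballs, one at each parabolic point, that miss $o$ and are more than $1$ apart. They form finitely many $\Lambda$-orbits, and $\Lambda$ acts cocompactly on their complement $X$.

\medskip\noindent\textbf{Step 1. A coarse section of the orbit map.}
We construct $\Psi:\mathbb H\to\Ga$, with $\Psi(o)=1$ and $\Psi(X)\subset\Lambda$, such that
\begin{itemize}
\item[(1)] $d_{\mathbb H}(\Psi(z)o,z)\le R$ for a constant $R$;
\item[(2)] the elements $\Psi(z)^{-1}\Psi(z')$ with $d_{\mathbb H}(z,z')\le1$ form a finite set.
\end{itemize}
For $z\in X$, choose $\Psi(z)\in\Lambda$ with $\Psi(z)o$ nearest to $z$.

Next take a representative $B$ of each orbit of horoballs. Use upper half-space coordinates in which $B=\{(v,h):h>1\}$ and $\Ga$ contains $a(v)=qv$. The translations in $\Lambda$ form a lattice $\Theta$ in $\R^n$. For $q^m\le h<q^{m+1}$, put $\Psi(v,h)=a^m\tau$, where $\tau\in\Theta$ is nearest to $q^{-m}v$. Write each other horoball in the orbit as $\mu B$ for one chosen $\mu\in\Lambda$, and put $\Psi(\mu z)=\mu\Psi(z)$. The points $\Psi(z)^{-1}z$ lie in a compact set, which gives (1).

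Let $d_{\mathbb H}(z,z')\le1$. If $z$ and $z'$ lie in the same horoball, then $\Psi(z)^{-1}\Psi(z')$ has the form $v\mapsto q^jv+b$ with $|j|\le2$ and $b\in q^{-2}\Theta$. Otherwise one of them lies in $X$, and the other lies in $X$ or has $m\le1$. Since $a\Theta\subset\Theta a$, the element $\Psi(z)^{-1}\Psi(z')$ then lies in $\Lambda\cup\Lambda a\cup a^{-1}\Lambda$. In all cases it belongs to one of finitely many closed discrete subsets of the M\"obius group, and it moves $o$ by at most $2R+1$. This proves (2).

\medskip\noindent\textbf{Step 2. Rays.}
Given $x\in S^n$ and $g\in\Ga$, let $\gamma_g$ be the unit-speed geodesic from $go$ to $x$. Put
\[
g_k=g\,\Psi(g^{-1}\gamma_g(k)).
\]
Then $g_0=g$, and $g_ko$ is within $R$ of $\gamma_g(k)$. Let $\beta$ be a Busemann function decreasing toward $x$. The conformal factor of $g_k^{-1}g_j$ at $g_j^{-1}x$ is
\[
\exp\bigl(\beta(g_jo)-\beta(g_ko)\bigr)\ge\exp(k-j-2R).
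\]
Together with (2), this shows that the family is uniform. So Lemma~\ref{lem:smooth} applies.

\medskip\noindent\textbf{Step 3. Non-parabolic points are meandering.}
Suppose that $x$ is not a parabolic point of $\Lambda$. Let $g'=gs$ with $s\in S$, and let $(g'_k)$ be the sequence from $g'$. All bounds below are independent of $x$, $g$, and $s$.

Since $\Ga$ commensurates $\Lambda$, the point $g^{-1}x$ is not parabolic either. So there are infinitely many $k$ for which $\gamma_g(k)$ is within $1$ of $gX$. Fix such a $k$. By (2), $g_k$ is at bounded word distance from $g\Lambda$.

Commensuration also implies that $g\Lambda$ and $g'\Lambda$ are at bounded Hausdorff distance in $\Ga$. By convexity, $d_{\mathbb H}(\gamma_g(k),\gamma_{g'}(k))\le d_{\mathbb H}(o,so)$. Hence $\gamma_{g'}(k)$ is at bounded distance from $g'\Lambda o\subset g'X$. By (2), $g_k'$ is at bounded word distance from $g'\Lambda$, and therefore from $g\Lambda$.

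Thus $g_k$ and $g'_k$ are both close to $g\Lambda$, and $d_{\mathbb H}(g_ko,g_k'o)$ is bounded. Since $\Lambda$ acts properly, $d_S(g_k,g_k')$ is bounded. So for a uniform $L$, the chosen rays from adjacent elements are related by $\approx_L$. Hence $x$ is a meandering point.

The exceptional set is therefore countable, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{example}\label{ex:picard}
The finitely generated group $\Ga=\PSL_2(\Z[i,1/2])$ contains $a(z)=4z$ and commensurates $\Lambda=\PSL_2(\Z[i])$, which has one cusp. So its action on $S^2$ is locally $C^0$-semi-rigid. We show that it is not meandering hyperbolic for any compatible metric.

Let $F$ be the completion of $\Q(i)$ for the absolute value $|\cdot|_2$ extending the $2$-adic one. The vertices of the Bruhat--Tits tree of $\PSL_2(F)$ are the closed discs in $F$. Two are adjacent when one is a maximal proper subdisc of the other. Let $\Omega(g)$ be the image under $g$ of the vertex given by the unit disc. If $g$ has bottom row $(c_1,c_2)$, then
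\[
\operatorname{radius}\Omega(g)=\max(|c_1|_2,|c_2|_2)^{-2}\le|c_1|^2+|c_2|^2=w_\infty(g),
\]
because $|z|\,|z|_2\ge1$ for nonzero $z\in\Z[i,1/2]$. Consequently, if $d_S(g,h)\le L$, then $\Omega(g)$ and $\Omega(h)$ lie in a common disc of radius at most $C_Lw_\infty(g)$.

By Lemma~\ref{lem:anymetric}, along any ray $r$ for $\infty$ the discs $\Omega(r_k)$ converge to a point $\zeta(r)\in F$. Equivalent rays have the same limit. For $\tau(z)=z+1$, the sequence $\tau r$ is also a ray for $\infty$, and $\zeta(\tau r)=\zeta(r)+1$. By Lemma~\ref{lem:mh}, the action is not meandering hyperbolic.

Nor does it taper at $\infty$ in the round metric. The elements $a^k$ and $\tau a^k$ have weight $4^{-k}$, and their discs contain $0$ and $1$ respectively. So every path between them has total weight at least $1/C_1$.
\end{example}

\subsection{An exceptional circle}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
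We use a group of affine maps whose action on the circle at infinity can be deformed.

\medskip\noindent\textbf{Step 1. The group.}
Choose $h_0,\dots,h_l\in\SL_2(\Q)$ that freely generate a group $H$, such that $h_0$ is elliptic and every unit vector of $\R^2$ is shortened by some $h_i$. Such elements exist. Indeed, for large $l$ the last two conditions define a nonempty open subset of $\SL_2(\R)^{l+1}$. Ping-pong gives a nonempty open set of free bases in $\SL_2(\Q_2)^{l+1}$. Finally, $\SL_2(\Q)$ is dense in $\SL_2(\R)\times\SL_2(\Q_2)$. Since $h_0$ has infinite order, it is conjugate to an irrational rotation.

Choose an integer $q\ge2$ with $H\subset\SL_2(\Z[1/q])$. Let $\Ga$ be the group of maps
\[
v\mapsto q^mhv+b,\qquad m\in\Z,\quad h\in H,\quad b\in\Z[1/q]^2 .
\]
It is generated by $H$, the dilation by $q$, and $\Z^2$. Let $\pi:\Ga\to H$ be the homomorphism recording $h$.

View $S^2$ as the space of half-lines $[v:t]$ in $\R^2\times\R$. Let $v\mapsto Av+b$ act by $[v:t]\mapsto[Av+tb:t]$. This action is faithful and real-analytic, and it commutes with the antipodal map. On the open upper hemisphere it is the affine action on $\R^2$. On the equator $\Sigma$ it factors through $\pi$.

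\medskip\noindent\textbf{Step 2. Points off $\Sigma$ are meandering.}
Fix $\nu$ with $\|q^{-\nu}h_i^{\pm1}\|\le1/2$ for all $i$. Let $v$ be a unit vector. At $[v:0]$, the derivative of $A=q^{-\nu}h_i$ preserves the directions tangent and normal to $\Sigma$. It scales them by $|h_iv|^{-2}$ and $|Av|^{-1}\ge2$, respectively. By compactness there are $R$ and $\theta>1$ such that, at every $y\in\R^2$ with $|y|\ge R$, some $q^{-\nu}h_i$ expands the round metric by at least $\theta$.

Given $x\in\R^2$ and $g_0\in\Ga$, choose the maps $f_k$ in four consecutive stages.
\begin{enumerate}
\item While $|y_k|\ge R$, use a map $q^{-\nu}h_i$ as above. Each step at least halves $|y_k|$, so this stage ends.
\item Use one integer translation to move the point into $[0,1)^2$.
\item Use maps $v\mapsto q^\nu h_i^{\pm1}v-c$, with $c\in\Z^2$ chosen to keep the point in $[0,1)^2$. Choose the letters to shorten the word $\pi(g_k^{-1})$, and stop when it is trivial.
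\item From then on use maps $v\mapsto qv-c$, with $c$ chosen in the same way.
\end{enumerate}
Only finitely many maps occur. In the last two stages, each step at least doubles Euclidean lengths, and the Euclidean and round metrics are comparable on $[0,1)^2$. So the family is uniform. We use the same sequences for the antipode of $x$, and apply Lemma~\ref{lem:smooth}.

In the last stage $g_k^{-1}(v)=q^mv+b$, and each step replaces $(m,b)$ by $(m+1,qb-c)$. Eventually $b\in\Z^2$. From then on $b$ is determined by $m$ and the condition $q^mx+b\in[0,1)^2$. Thus any two of our sequences for $x$ have a common tail. It follows that $E\subset\Sigma$ for a suitable $L$.

\medskip\noindent\textbf{Step 3. The perturbation.}
We use a Denjoy-type blow-up. Let $\ep>0$. Since $H$ is free, there is a path of homomorphisms $\sigma_t:H\to\SL_2(\R)$, $t\in[-1,1]$, such that $\sigma_{\pm1}$ is the inclusion and $\sigma_0(h_0)$ has finite order $N$. We can choose it so that $\sigma_t(\pi(s))$ is $\ep$-close to $s$ on $\Sigma$, for all $t$ and all $s\in S$.

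Cut $S^2$ along $\Sigma$ and insert the annulus $\Sigma\times[-1,1]$, obtaining a sphere $\widehat M$. Let $\Ga$ act as before on the two closed hemispheres, and by $\sigma_t\circ\pi$ on $\Sigma\times\{t\}$. This defines an action $\hat\rho$ by homeomorphisms. The map $\chi:\widehat M\to S^2$ collapsing the annulus satisfies $d(\chi\hat\rho(s)z,s\chi z)\le\ep$ for $s\in S$. It is a uniform limit of homeomorphisms $\chi_j$. So for large $j$, the action $\rho=\chi_j\hat\rho\chi_j^{-1}$ on $S^2$ has $\ep(\rho)\le2\ep$.

Under $\rho$, each point of $\chi_j(\Sigma\times\{0\})$ is fixed by all translations and by $h_0^N$. The original action has no such point, since the translations fix only the points of $\Sigma$ and $h_0^N$ fixes none of these. Hence there is no equivariant map from $\rho$ to $\iota$, and the action is not locally $C^0$-semi-rigid.

Finally, by Theorem~\ref{thm:main}, $E$ contains an arc of $\Sigma$. Since $E$ is invariant under $h_0$, it equals $\Sigma$.
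\end{proof}

\subsection{Tapering without meandering points}

\begin{example}\label{ex:unit}
The polynomial $t^4-t^3-2t^2-1$ is irreducible, as one sees modulo $2$. By Descartes' rule of signs it has exactly two real roots, $u\in(2,3)$ and $u_2\in(-2,-1)$. Its other roots $u_3,\bar u_3$ satisfy $u|u_2||u_3|^2=1$. Thus $u$ is a unit, and
\[
1<|u_2|<u,\qquad 1<|u_3|^{-1}<u .
\]
Let $\Ga$ be the group of maps $g(y)=u^{m(g)}y+b(g)$, with $m(g)\in\Z$ and $b(g)\in\Z[u]$, acting on $\R\cup\{\infty\}$. It is generated by $y\mapsto uy$ and the translations by $1,u,u^2,u^3$. Its weights are
\begin{equation}\label{eq:weights}
w_x(g)=u^{m(g)}\,\frac{1+(g^{-1}x)^2}{1+x^2}\quad(x\in\R),\qquad w_\infty(g)=u^{-m(g)} .
\end{equation}

\emph{The action is expanding.} Given $x$ and $g_0$, use $f_k(y)=y/u$ while $|y_k|$ exceeds a fixed large constant. For $x=\infty$ this continues forever. Otherwise, translate by an integer into $[0,1)$, and from then on use $f_k(y)=uy-\lfloor uy_k\rfloor$. This is a uniform family, so Lemma~\ref{lem:smooth} applies.

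\emph{It tapers at every point.} By Lemma~\ref{lem:linked}, it suffices to show that any two of these sequences for $x$ are linked. Note that an element of $\Z[u]$ whose Galois conjugates all have modulus at most $A$ is a sum of $O(A)$ terms from $\{\pm1,\pm u,\pm u^2,\pm u^3\}$.

Suppose first that $x=\infty$. After shifting indices, the sequences are $g_k(y)=u^ky+b$ and $g'_k(y)=u^ky+b'$. Then $g_k^{-1}g'_k$ is translation by $u^{-k}(b'-b)$. So $g_k$ and $g'_k$ are joined by a path with $O(|u_3|^{-k})$ vertices, each of weight $u^{-k}$. Its total weight tends to $0$.

Now let $x\in\R$. After shifting indices, for large $k$ we have $g_k^{-1}(y)=u^ky+b_k$ and $g_k'^{-1}(y)=u^ky+b_k'$. The difference $z_k=b_k-b_k'$ satisfies $|z_k|<1$, and $z_{k+1}-uz_k$ is an integer of modulus at most $2$. Hence its conjugates are $O(|u_2|^k)$, and it is a sum of $O(|u_2|^k)$ of the terms above. Order these terms so that the partial sums stay bounded, by choosing a term of sign opposite to the current sum whenever possible. This gives a path from $g_k$ to $g'_k$ whose vertices $h$ have $m(h)=-k$ and $h^{-1}x$ bounded. By \eqref{eq:weights}, its total weight is $O(|u_2|^ku^{-k})$, which tends to $0$.

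By Theorem~\ref{thm:shadow}(b), the action has the shadowing property and is locally $C^0$-semi-rigid.

\emph{It has no meandering point, for any metric and any data.} Fix $x$. Let $\sigma$ be the embedding of $\Q(u)$ with $\sigma u=u_2$ if $x\in\R$, and with $\sigma u=u_3$ if $x=\infty$. By \eqref{eq:weights}, there are $C,\alpha>0$ with $|\sigma u|^{m(g)}\le Cw_x(g)^\alpha$ for all $g$. Since $b(gf)=b(g)+u^{m(g)}b(f)$, we get
\[
|\sigma b(g)-\sigma b(h)|\le C_L\,w_x(g)^\alpha\qquad\text{whenever }d_S(g,h)\le L .
\]
By Lemma~\ref{lem:anymetric}, $\sigma b(r_k)$ converges along every ray $r$ for $x$. The limit is within $C'w_x(r_0)^\alpha$ of $\sigma b(r_0)$, and equivalent rays have the same limit.

Translations by elements $b\in\Z[u]\cap[0,1)$ have bounded weight. So if $x$ were a meandering point, $\sigma b$ would be bounded on this set. But for $b=ju-\lfloor ju\rfloor$ we have $\sigma b=b+j(\sigma u-u)$, which is unbounded as $j\to\infty$.
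\end{example}

\end{document}
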